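# Jung's constant and injectivity of Banach lattices: the threshold √2

Claude

*Autonomous unpublished manuscript*

## Introduction: formulation of the main results and comments

This paper is concerned with the extent to which the Hahn–Banach extension property of a space is forced by the possibility of covering its bounded subsets by small balls. All spaces are real.

**Definition.** The *Jung constant* $J(X)$ of a non-zero Banach space $X$ is the infimum of the numbers $\mu$ such that every subset of $X$ of diameter at most 2 lies in a ball of radius $\mu$.

Thus $1\le J(X)\le 2$. Recall that $X$ is *$\lambda$-injective* if every bounded operator into $X$, defined on a subspace of a Banach space, extends to the whole space with its norm multiplied by at most $\lambda$. It is *injective* if it is $\lambda$-injective for some $\lambda$.

Davis [5] proved that $J(X)=1$ exactly for the 1-injective spaces. By the Nachbin–Goodner–Kelley theorem, these are the spaces $C(\Omega)$ with $\Omega$ compact and extremally disconnected. Every other space $C(\Omega)$ has Jung constant 2 (Amir [1]).

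For an infinite-dimensional Hilbert space the constant is $\sqrt2$ (Routledge [11]), and for $L_p$, $1\le p<\infty$, it is $\max(2^{1/p},2^{1-1/p})$ (Pichugov [10]). Semenov and Franchetti showed that every non-injective rearrangement invariant space has $J(X)\ge\sqrt2$ ([12]; see also [9, §3]). Estimates for some further classes of lattices are given in [2].

These results lead to the following problem. *Must a Banach space whose Jung constant is smaller than that of Hilbert space be injective?*

We solve it for Banach lattices, with no assumption of symmetry, order completeness or order continuity.

**Theorem I.** *Let $X$ be a Banach lattice with $J(X)<\sqrt2$. Then $X$ is lattice isomorphic to $C(\Omega)$ for an extremally disconnected compact space $\Omega$. In particular, $X$ is injective. The isomorphism constant is bounded by a number depending only on $J(X)$.*

The example of $\ell_2$ shows that the threshold is exact.

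The main step of the proof does not require the norm with small Jung constant to be related to the order. It even allows the lattice to be a complemented part of an arbitrary space. Let us say that a Banach space $E$ *$K$-factors through* $X$ if there are operators $U:E\to X$ and $T:X\to E$ with $TU=\mathbf 1_E$ and $\|T\|\,\|U\|\le K$.

**Theorem II.** *Let $X$ be an arbitrary Banach space with $J(X)<\sqrt2$, and let $E$ be a Banach lattice which $K$-factors through $X$. Then there is a number $C$, depending only on $J(X)$ and $K$, such that*
$$\|x_1+\dots+x_n\|\le C\max_i\|x_i\|$$
*for all pairwise disjoint $x_1,\dots,x_n\in E$.*

It is well known that this inequality characterizes the lattices that are lattice isomorphic to AM-spaces [8, §2.1].

**Corollary.** *Let $X$ be a separable or reflexive Banach space with an infinite-dimensional complemented subspace isomorphic to a Banach lattice. Then $J(X)\ge\sqrt2$ for every equivalent norm on $X$.*

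In particular, Hilbert space has the least Jung constant among all infinite-dimensional spaces with an unconditional basis, whatever the unconditional constant.

Without any order structure we have the following.

**Theorem III.** *Let $X$ be a Banach space with $J(X)<2^{1-\theta}$, where $\frac12<\theta<1$.*

*(i) If $\ell_2^n$ $K$-factors through $X$, then $K\ge\frac16\,n^{\frac12-\frac1{4\theta}}$.*

*(ii) Suppose that $\dim X=n$ and $0<\rho<2J(X)^{-2}-1$, and put $q:=J(X)\sqrt{(1+\rho)/2}$. Then $X$ has a quotient of dimension $m\ge\rho^2n$ whose Banach–Mazur distance to $\ell_\infty^m$ is at most $(1+q)/(1-q)$.*

By (i), no renorming brings the Jung constant below $\sqrt2$ if the space contains uniformly complemented copies of $\ell_2^n$. This applies, for instance, to $\ell_\infty\oplus\ell_2$.

Let us comment on the proofs. A single choice of a centre gains only a fixed factor, and such a gain is lost when the norm is replaced by an equivalent one. In Section 2 we arrange the choice of centres so that it can be repeated on successive scales. The gain then becomes a power, which survives renormings and projections. The outcome is a linear inequality, Proposition 2.3.

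In Section 3 this inequality is applied twice: first to Hadamard combinations of disjoint vectors, and then to the disjoint vectors themselves. Both applications need $\theta>\frac12$. Order completeness is obtained by a separate argument, which needs only $J(X)<2$.

Some of the tools have well-known prototypes. Repeated passage to centres is used to construct uniformly continuous retractions onto convex sets with uniform normal structure [4, Ch. 1]. Testing a space by maps from the discrete cube goes back to Enflo. Hadamard matrices are the usual source of lower bounds for the Jung constants of $\ell_p^n$, $p<2$. Proposition 1.1 is a counterpart, for centres, of a result of Deręgowska and Lewandowska on projections [6, Prop. 2.1]. They also use John's contact points to produce the vectors to which it applies.

**Remark.** For arbitrary Banach spaces we do not settle the problem. Deręgowska and Lewandowska [6, Conjecture 1.1] conjecture that every $n$-dimensional space has $n$ unit vectors with $\|v_i\pm v_j\|\le\sqrt2$ for $i\ne j$. By Proposition 1.1, this would bound the distance from $X$ to $\ell_\infty^n$ in terms of $J(X)$ whenever $J(X)<\sqrt2$.

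Theorem II gives such a bound when the unconditional basis constant of $X$ is also controlled. Theorem III(ii) gives it for a proportional quotient of every $X$. The conjecture itself is not proved here.

## 1. Some preparations

We shall use the Jung constant in the following form. If $\tau>J(X)/2$, then every non-empty subset of $X$ of diameter at most $d$ lies in a closed ball of radius $\tau d$.

**Proposition 1.1.** *Let $v_i$, $i\in I$, be unit vectors in $X$ with $\|v_i\pm v_j\|\le c$ for $i\neq j$. Suppose that $q:=cJ(X)/2<1$. Then $X$ has a quotient whose distance to $\ell_\infty(I)$ is at most $(1+q)/(1-q)$.*

◁ Take $g_i\in X^*$ with $\|g_i\|=g_i(v_i)=1$, and consider the contraction
$$Q:X\to\ell_\infty(I),\qquad Qx:=(g_i(x))_{i\in I}.$$

Fix $q<q'<q''<1$. For $\sigma\in\{-1,1\}^I$ the set $\{\sigma_iv_i:i\in I\}$ has diameter at most $c$. So there is $z\in X$ with $\|z-\sigma_iv_i\|\le q'$ for all $i$. Then $\|z\|\le1+q'$ and $\|Qz-\sigma\|\le q'$.

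The unit ball of $\ell_\infty(I)$ is the closed convex hull of $\{-1,1\}^I$. Hence for every $a\in\ell_\infty(I)$ there is $z\in X$ with
$$\|z\|\le(1+q')\|a\|,\qquad \|Qz-a\|\le q''\|a\|.$$
Apply this to $a-Qz$, and so on. Summing the resulting series, we find a preimage of $a$ of norm at most $\frac{1+q'}{1-q''}\|a\|$. It remains to let $q'$ and $q''$ tend to $q$. ▷

**Proposition 1.2.** *Let $\dim X=n$ and $0<\rho<1$. Then $X$ contains $m\ge\rho^2n$ unit vectors $v_1,\dots,v_m$ with $\|v_i\pm v_j\|\le\sqrt{2+2\rho}$ for $i\ne j$.*

◁ John's theorem [3, Theorem 3.1] provides a Euclidean norm $|\cdot|\ge\|\cdot\|$ on $X$, a finite set $D$ of vectors with $|u|=\|u\|=1$, and numbers $\alpha_u>0$ such that
$$\sum_{u\in D}\alpha_u\langle x,u\rangle^2=|x|^2\quad(x\in X),\qquad\sum_{u\in D}\alpha_u=n.$$

Let $\{v_1,\dots,v_m\}$ be a maximal subset of $D$ with $|\langle v_i,v_j\rangle|\le\rho$ for $i\ne j$. For each $u\in D$ there is $i$ with $|\langle v_i,u\rangle|\ge\rho$. Therefore
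$$m=\sum_i\sum_u\alpha_u\langle v_i,u\rangle^2\ge\rho^2n.$$
Finally, $\|v_i\pm v_j\|\le|v_i\pm v_j|\le\sqrt{2+2\rho}$. ▷

These two propositions give Theorem III(ii).

Now let $E$ be a non-zero Banach lattice. Put
$$\varphi(n):=\sup\{\|x_1+\dots+x_n\|:\ x_i\in E_+\text{ pairwise disjoint},\ \|x_i\|\le1\}.$$
The function $\varphi$ is non-decreasing, and $1\le\varphi(n)\le n$. For such $x_i$ and any scalars $t_i$ we have
$$\Big\|\sum_{i=1}^nt_ix_i\Big\|\le\varphi(n)\max_i|t_i|.\tag{1.1}$$

**Lemma 1.3.** *Let $x_1,\dots,x_n\in E_+$ be pairwise disjoint. Then there are $g_1,\dots,g_n\in E^*$ such that*

*(a) $g_i(x_j)=0$ for $i\neq j$, and $\sum_ig_i(x_i)=\|\sum_ix_i\|$;*

*(b) $\|\sum_it_ig_i\|\le\max_i|t_i|$ for all scalars $t_i$;*

*(c) $\sum_i\|g_i\|\le\varphi(n)$.*

◁ Take a positive functional $g$ of norm 1 with $g(\sum x_i)=\|\sum x_i\|$. For $x\ge0$ set
$$g_i(x):=\sup_{l\in\mathbb N}g(x\wedge lx_i).$$
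This function is positively homogeneous. It is additive on $E_+$, because for $x,y\ge0$
$$(x+y)\wedge lx_i\le x\wedge lx_i+y\wedge lx_i\le(x+y)\wedge2lx_i.$$
So it extends to a positive functional on $E$, and (a) holds.

For $x\ge0$ the elements $x\wedge lx_i$, $i=1,\dots,n$, are pairwise disjoint, so their sum does not exceed $x$. Hence $\sum g_i\le g$, and this gives (b).

To prove (c), take $y_1,\dots,y_n\in E_+$ of norm at most 1. The elements $y_i\wedge lx_i$ are pairwise disjoint and have norm at most 1. Therefore
$$\sum_ig_i(y_i)=\lim_{l\to\infty}g\Big(\sum_iy_i\wedge lx_i\Big)\le\varphi(n).$$
Now take the supremum over the $y_i$. ▷

## 2. Smoothing maps by means of centres

In this section $X$ is a Banach space with
$$J(X)<2^{1-\theta},\qquad\tfrac12<\theta<1.$$
Such a $\theta$ exists whenever $J(X)<\sqrt2$. Every non-empty subset of $X$ of diameter at most $d$ then lies in a ball of radius $2^{-\theta}d$.

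For a finite metric space $(M,\operatorname{dist})$ and a map $F:M\to X$ we write
$$\omega_F(t):=\max\{\|F(s)-F(s')\|:\operatorname{dist}(s,s')\le t\},\qquad\|F\|_\infty:=\max_{s\in M}\|F(s)\|.$$

**Lemma 2.1.** *For every $F:M\to X$ and $t>0$ there is $F':M\to X$ such that*
$$\omega_{F'}(t)\le2^{-\theta}\omega_F(2t),\qquad\|F'-F\|_\infty\le\tfrac12\,2^{-\theta}\omega_F(2t).$$

◁ Put $R:=2^{-\theta}\omega_F(2t)$. For $s\in M$ the set $\{F(s'):\operatorname{dist}(s,s')\le t\}$ has diameter at most $\omega_F(2t)$. So there is a point $c(s)\in X$ with
$$\|c(s)-F(s')\|\le R\quad\text{whenever }\operatorname{dist}(s,s')\le t.$$

Set $F':=\frac12(F+c)$. Taking $s'=s$, we see that $\|F'-F\|_\infty\le R/2$. Further,
$$F'(s)-F'(s')=\tfrac12\big(F(s)-c(s')\big)+\tfrac12\big(c(s)-F(s')\big).$$
If $\operatorname{dist}(s,s')\le t$, both expressions in brackets have norm at most $R$. ▷

Note that no regularity of the map $s\mapsto c(s)$ was needed.

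**Proposition 2.2.** *Let $k$ be a power of 2. For every $F:M\to X$ there is $G:M\to X$ with*
$$\omega_G(1)\le k^{-\theta}\omega_F(k),\qquad\|G-F\|_\infty\le\tfrac32\,\omega_F(k).$$

◁ Let $k=2^r$. Starting with $F_0:=F$, apply Lemma 2.1 with $t=k/2,k/4,\dots,1$. We obtain maps $F_1,\dots,F_r$ with
$$\omega_{F_j}(2^{-j}k)\le2^{-j\theta}\omega_F(k),\qquad\|F_j-F_{j-1}\|_\infty\le\tfrac12\,2^{-j\theta}\omega_F(k).$$
Take $G:=F_r$ and observe that
$$\frac12\sum_{j\ge1}2^{-j\theta}\le\frac1{2(\sqrt2-1)}<\frac32.\qquad ▷$$

For a finite family $x=(x_1,\dots,x_m)$ of vectors put
$$w_k(x):=\max\Big\{\Big\|\sum_{i\in B}\varepsilon_ix_i\Big\|:\ B\subseteq\{1,\dots,m\},\ |B|\le k,\ \varepsilon_i=\pm1\Big\}.$$
The symbol $\mathbb E$ will denote the average over $\sigma\in\{-1,1\}^m$.

**Proposition 2.3.** *Let a Banach space $E$ $K$-factor through $X$, and let $k$ be a power of 2. Then for all $x_1,\dots,x_m\in E$ and $g_1,\dots,g_m\in E^*$ we have*
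$$\sum_ig_i(x_i)\le K\,w_k(x)\Big(k^{-\theta}\sum_i\|g_i\|+3\,\mathbb E\Big\|\sum_i\sigma_ig_i\Big\|\Big).\tag{2.1}$$

◁ Replacing $x_i$ by $Ux_i$ and $g_i$ by $T^*g_i$, we reduce the assertion to the case $E=X$, $K=1$.

Let $M:=\{-1,1\}^m$ with the Hamming metric, and let $F(\sigma):=\sum_i\sigma_ix_i$. Then $\omega_F(k)=2w_k(x)$. Take $G$ from Proposition 2.2 and write
$$x_i=\mathbb E\,\sigma_iF(\sigma)=\mathbb E\,\sigma_iG(\sigma)+\mathbb E\,\sigma_i(F-G)(\sigma).$$

Pair each $\sigma$ with its neighbour in the $i$-th direction. This shows that
$$\|\mathbb E\,\sigma_iG(\sigma)\|\le\tfrac12\omega_G(1)\le k^{-\theta}w_k(x).$$
So the first terms contribute at most $k^{-\theta}w_k(x)\sum\|g_i\|$ to $\sum g_i(x_i)$.

The contribution of the second terms is
$$\mathbb E\Big(\sum_i\sigma_ig_i\Big)\big((F-G)(\sigma)\big)\le\|F-G\|_\infty\,\mathbb E\Big\|\sum_i\sigma_ig_i\Big\|,$$
and $\|F-G\|_\infty\le3w_k(x)$. ▷

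**Proof of Theorem III(i).**

◁ Apply (2.1) to the standard basis of $\ell_2^n$ and its coordinate functionals. Since $w_k\le\sqrt k$, we get
$$n\le K\sqrt k\,\big(k^{-\theta}n+3\sqrt n\big).$$
Choose a power of 2 with $n^{1/(2\theta)}\le k<2n^{1/(2\theta)}$. Then $k^{-\theta}n\le\sqrt n$, and hence
$$n\le4\sqrt2\,K\,n^{\frac12+\frac1{4\theta}}.$$
It remains to note that $4\sqrt2<6$. ▷

## 3. Disjoint sums and order completeness

Let $X$ and $\theta$ be as in Section 2, and let $E$ be a non-zero Banach lattice which $K$-factors through $X$. Theorem II says that the function $\varphi$ of Section 1 is bounded. We first show that it grows no faster than in Hilbert space.

**Lemma 3.1.** *There is a number $L$, depending only on $\theta$ and $K$, such that $\varphi(n)\le L\sqrt n$ whenever $n$ is a power of 2.*

◁ For $r=0,1,2,\dots$ put
$$M_r:=\max_{0\le s\le r}2^{-s/2}\varphi(2^s).$$
Fix $r\ge1$, and set $n:=2^r$ and $k:=2^{\lceil r/2\rceil}$.

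Take pairwise disjoint $x_1,\dots,x_n\in E_+$ of norm at most 1, and the functionals $g_i$ from Lemma 1.3. Let $(h_{ji})$ be a Hadamard matrix of order $n$, that is, a matrix with entries $\pm1$ and orthogonal rows. We shall apply (2.1) to
$$y_j:=\sum_ih_{ji}x_i,\qquad f_j:=\sum_ih_{ji}g_i\qquad(j=1,\dots,n).$$

By Lemma 1.3(a) and (b), we have $f_j(y_j)=\|\sum_ix_i\|$ and $\|f_j\|\le1$. By (b) and the standard estimate for the maximum of subgaussian variables,
$$\mathbb E\Big\|\sum_j\sigma_jf_j\Big\|\le\mathbb E\max_i\Big|\sum_j\sigma_jh_{ji}\Big|\le\sqrt{2n\ln(2n)}.$$

Next we estimate $w_k(y)$. A signed sum of at most $k$ of the vectors $y_j$ has the form $\sum_ia_ix_i$, where $\sum a_i^2\le nk$ by orthogonality. So the $l$-th largest of the numbers $|a_i|$ is at most $\sqrt{nk/l}$.

For $s=0,\dots,r$ collect the terms whose rank $l$ satisfies $2^s\le l<2^{s+1}$. There are at most $2^s$ of them. By (1.1), their sum has norm at most $\sqrt{nk}\,2^{-s/2}\varphi(2^s)$. Consequently
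$$w_k(y)\le(r+1)\sqrt{nk}\,M_r.$$

Now (2.1) gives
$$n\Big\|\sum_ix_i\Big\|\le K(r+1)\sqrt{nk}\,M_r\Big(k^{-\theta}n+3\sqrt{2n\ln(2n)}\Big).$$
Divide by $n^{3/2}$ and take the supremum over the $x_i$. We obtain
$$2^{-r/2}\varphi(2^r)\le K\delta_rM_r,\qquad\text{where}\quad\delta_r:=(r+1)\Big(k^{\frac12-\theta}+3\sqrt{\frac{2k\ln(2n)}n}\Big).\tag{3.1}$$

Since $\theta>\frac12$ and $\sqrt n\le k\le\sqrt{2n}$, the numbers $\delta_r$ tend to 0. Choose $r_0=r_0(\theta,K)$ such that $K\delta_r<1$ for all $r>r_0$. For these $r$, (3.1) shows that the maximum defining $M_r$ is not attained at $s=r$. Hence $M_r=M_{r-1}$.

Thus $M_r\le M_{r_0}\le2^{r_0/2}$ for all $r$, and we can take $L:=2^{r_0/2}$. ▷

**Proof of Theorem II.**

◁ Choose $\theta\in(\frac12,1)$, depending only on $J(X)$, with $J(X)<2^{1-\theta}$. Take $L$ from Lemma 3.1. Let $k$ be the least power of 2 with $KLk^{\frac12-\theta}\le\frac12$. Then
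$$K\varphi(k)\le\tfrac12k^\theta.\tag{3.2}$$

Let $n$ be arbitrary. Take pairwise disjoint $x_1,\dots,x_n\in E_+$ of norm at most 1, and the functionals $g_i$ from Lemma 1.3. This time we apply (2.1) to these vectors and functionals directly.

By (1.1), we have $w_k(x)\le\varphi(k)$. Using all three parts of Lemma 1.3 and then (3.2), we get
$$\Big\|\sum_ix_i\Big\|\le K\varphi(k)\big(k^{-\theta}\varphi(n)+3\big)\le\tfrac12\varphi(n)+\tfrac32k^\theta.$$
Take the supremum over the $x_i$. Since $\varphi(n)$ is finite, it follows that $\varphi(n)\le3k^\theta$.

For disjoint vectors of arbitrary sign we have $|\sum x_i|=\sum|x_i|$. So the theorem holds with $C:=3k^\theta$. ▷

**Proof of the Corollary.**

◁ The hypotheses do not change under renorming, so it suffices to consider the given norm. Suppose that $J(X)<\sqrt2$.

An infinite-dimensional Banach lattice contains an infinite sequence of pairwise disjoint unit vectors. By Theorem II, in our lattice such a sequence is equivalent to the standard basis of $c_0$. So $X$ contains an isomorphic copy of $c_0$.

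By James's theorem [7], $X$ then contains $(1+\varepsilon)$-isomorphic copies of $c_0$ for every $\varepsilon>0$. In particular, it contains an infinite sequence of unit vectors with $\|v_i\pm v_j\|\le\sqrt2$ for $i\ne j$.

By Proposition 1.1, $\ell_\infty$ is isomorphic to a quotient of $X$. This is impossible if $X$ is separable or reflexive. ▷

We turn to order completeness. From now on $X$ is itself a Banach lattice, and $J(X)$ refers to its lattice norm.

By an *interval* we mean a set $I=[a,b]$ with $a\le b$, or a set $I=[a,\infty):=\{x:x\ge a\}$. For $z\in X$ put $p_I(z):=(z\vee a)\wedge b$ in the first case, and $p_I(z):=z\vee a$ in the second. Then $p_I(z)\in I$, and
$$|p_I(z)-z|\le|x-z|\quad\text{for all }x\in I.\tag{3.3}$$
If two intervals $I,I'$ intersect, then $I\cap I'$ is an interval, and
$$|p_I(z)-p_{I'}(z)|\le|p_{I\cap I'}(z)-z|.\tag{3.4}$$

Indeed, on the real line $p_I(z)$ is the point of $I$ nearest to $z$. Both $p_I(z)$ and $p_{I'}(z)$ then lie between $z$ and $p_{I\cap I'}(z)$. The general case follows pointwise, once the principal ideal containing the finitely many elements involved is represented as a lattice of continuous functions.

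**Proposition 3.2.** *Let $X$ be a Banach lattice, and let $J(X)/2<\tau<1$. Let $\mathcal I$ be a non-empty family of intervals such that the intersection of any two members is again a member. Suppose that*
$$d:=\sup_{I\in\mathcal I}\|p_I(0)\|<\infty.$$
*Then the members of $\mathcal I$ have a common point of norm at most $2d/(1-\tau)$.*

◁ For $z\in X$ put
$$\Delta(z):=\sup_{I\in\mathcal I}\|p_I(z)-z\|.$$
By (3.3), $\|p_I(z)-z\|$ is the distance from $z$ to $I$. In particular, $\Delta(0)=d$, and $\Delta$ is finite everywhere.

By (3.4), the set $\{p_I(z):I\in\mathcal I\}$ has diameter at most $\Delta(z)$. So there is $z'\in X$ with
$$\|p_I(z)-z'\|\le\tau\Delta(z)\quad\text{for all }I\in\mathcal I.$$
Since $p_I(z)\in I$, we have $\Delta(z')\le\tau\Delta(z)$. Also $\|z'-z\|\le2\Delta(z)$.

Starting from $z_0:=0$ and repeating this step, we get a sequence with
$$\Delta(z_j)\le\tau^jd,\qquad\|z_{j+1}-z_j\|\le2\tau^jd.$$
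It converges, and its limit has norm at most $2d/(1-\tau)$. The intervals are closed, so the limit belongs to each of them. ▷

The next statement extends Amir's theorem on the spaces $C(\Omega)$, quoted in the Introduction.

**Proposition 3.3.** *A Banach lattice with $J(X)<2$ is Dedekind complete.*

◁ Let $A\subseteq X$ be non-empty and bounded above. We may assume that $A$ is closed under finite suprema. Let $B$ be the set of all its upper bounds, and let
$$\mathcal I:=\{[a,b]:a\in A,\ b\in B\}.$$
This family is closed under pairwise intersections.

Fix $a_0\in A$ and $b_0\in B$. For $a\in A$ and $b\in B$ we have
$$|p_{[a,b]}(0)|=a^++b^-\le b_0^++a_0^-.$$
So Proposition 3.2 applies. A common point of the members of $\mathcal I$ is the least upper bound of $A$. ▷

**Proof of Theorem I.**

◁ By Proposition 3.3, $X$ is Dedekind complete. Let $C$ be the constant from Theorem II for $E=X$ and $K=1$.

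Let $A$ be the set of all elements $x_1\vee\dots\vee x_n$ with $x_i\ge0$ and $\|x_i\|\le1$. Using band projections, we can write such an element as $x_1'+\dots+x_n'$, where the $x_i'$ are pairwise disjoint and $0\le x_i'\le x_i$. Hence all elements of $A$ have norm at most $C$.

Apply Proposition 3.2 to the intervals $[a,\infty)$, $a\in A$, with $\tau:=1/\sqrt2$. We obtain an upper bound $e$ of $A$ with $\|e\|\le7C$.

Thus $|x|\le\|x\|\,e$ for every $x\in X$, so $e$ is a strong order unit. The corresponding norm $\|x\|_e:=\inf\{t>0:|x|\le te\}$ satisfies
$$\|x\|_e\le\|x\|\le7C\|x\|_e.$$

By Kakutani's representation theorem, $(X,\|\cdot\|_e)$ is lattice isometric to $C(\Omega)$ for a compact space $\Omega$. Since $X$ is Dedekind complete, $\Omega$ is extremally disconnected. (For both facts see [8, §2.1].) Therefore $C(\Omega)$ is 1-injective, and $X$ is $7C$-injective. ▷

## 4. Counter-examples

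Here we show that neither the threshold nor the form of the conclusions can be essentially improved.

**Example 4.1.** The lattice $\ell_2$ has Jung constant $\sqrt2$ and $\varphi(n)=\sqrt n$. So Theorems I and II fail at $J(X)=\sqrt2$, and the bound in the Corollary is attained.

Moreover, Jung's theorem gives
$$J(\ell_2^n)=\sqrt{\frac{2n}{n+1}}<\sqrt2,$$
whereas the distance from $\ell_2^n$ to $\ell_\infty^n$ is $\sqrt n$. So the isomorphism in Theorem I need not be an isometry. Its constant must also grow at least like $(\sqrt2-J)^{-1/2}$ as the Jung constant $J$ tends to $\sqrt2$ along these values.

**Example 4.2.** In Proposition 3.3 it is essential that the Jung constant is computed in a lattice norm. Take distinct points $s,t\in\beta\mathbb N\setminus\mathbb N$, and let
$$E:=\{f\in C(\beta\mathbb N):f(s)=f(t)\}.$$
This is a closed sublattice and a hyperplane of $\ell_\infty$. As a Banach space it is therefore isomorphic to $\ell_\infty$, and so it has an equivalent norm with Jung constant 1.

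Choose $N\subset\mathbb N$ whose closure contains $s$ but not $t$. The unit vectors $e_i$, $i\in N$, belong to $E$ and are bounded above by the constant 1.

Since $E$ contains all the unit vectors, a least upper bound of this family in $E$ would have to coincide on $\mathbb N$ with the indicator of $N$. But that indicator takes different values at $s$ and $t$. Thus $E$ is not Dedekind complete, and the conclusion of Theorem II cannot be replaced by that of Theorem I.
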